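\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\ii}{{\rm i}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the sharp stability of a linear\\ Korteweg--de Vries equation close to critical lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Niu and Xiang on the decay and observability of the linearized Korteweg--de Vries equation on an interval whose length $L$ is close to a critical length $L_0$. The Laplace transform of the boundary observation is a quotient of entire functions of order at most $1/3$. Rouch\'e's theorem locates the eigenvalues whose real part has order $(L-L_0)^2$. The Phragm\'en--Lindel\"of principle then gives observability in any time $T$ with cost $e^{C/\sqrt T}$. All critical lengths are treated together. Three inequalities in the original statement can fail as $t\to0$ or $t\to\infty$. We show this and prove them in corrected form.
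\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
For $L>0$, consider the linearized KdV system
\begin{equation}\label{eq:kdv}
\left\{
\begin{array}{ll}
\partial_ty+\partial_x^3y+\partial_xy=0&\text{in }(0,\infty)\times(0,L),\\
y(t,0)=y(t,L)=\partial_xy(t,L)=0&\text{in }(0,\infty),\\
y(0,x)=y^0(x)&\text{in }(0,L).
\end{array}
\right.
\end{equation}
Its energy $E(y(t)):=\int_0^L|y(t,x)|^2dx$ is lost only through the trace
\[
g(t):=\partial_xy(t,0).
\]
Some nonzero solutions lose no energy at all when $L$ belongs to the critical set
\[
\mathcal N:=\Big\{2\pi\sqrt{\tfrac{k^2+kl+l^2}{3}}:\ k,l\in\N^*\Big\}.
\]
This paper concerns the rate of energy loss when $L$ is close to a given $L_0\in\mathcal N$. We write $\mathcal J$ for the set of ordered pairs $(k,l)$ that represent $L_0$, and $N_0:=\#\mathcal J$.

\subsection{Review of the literature}
Rosier \cite{Rosier} discovered the set $\mathcal N$. For $L\notin\mathcal N$ he proved the observability inequality
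\[
E(y^0)\le C(T,L)\int_0^T|g(t)|^2dt
\]
by compactness. Krieger and Xiang \cite{KX} obtained an effectively computable constant for large $T$.

Niu and Xiang \cite{NX} described the limit $L\to L_0$. The state space splits into a subspace of dimension $N_0$, where the decay rate has order $(L-L_0)^2$, and a complement where decay and observability are uniform in $L$. To our knowledge, theirs is the only earlier proof of this result. For fixed $L\notin\mathcal N$, the cost $e^{C/\sqrt T}$ was obtained independently by H.-M.~Nguyen, also through an auxiliary system. We know that work through the accounts in \cite[\S1.3.2]{NX} and \cite[\S1.1]{Loyola}.

Several ingredients of our proof have precedents.
\begin{itemize}
\item Coron, Koenig and Nguyen \cite{CKN} study this KdV system through the Fourier transform in time and its characteristic determinant.
\item Bounding a sum of decaying exponentials on $(0,\infty)$ by its values on $(0,T)$ goes back to Schwartz \cite{Schwartz}. Koike and Laheurte \cite{KL} recently used such a reduction to infinite time for transport--diffusion equations.
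\item Dard\'e and Ervedoza \cite{DE} use the Phragm\'en--Lindel\"of principle to pass from high to low frequencies in the observation of the heat equation. This is the closest precedent we know for Section~\ref{sec:obs}. Our choice of a threshold depending on $T$ is the one familiar from the Lebeau--Robbiano method \cite{LR}.
\item The link between observability and decay through the energy identity is classical. See \cite{Loyola} for a recent use for KdV.
\end{itemize}

\subsection{Motivations}
The eigenfunctions of the generator of \eqref{eq:kdv} do not form a Riesz basis. For this reason, \cite{NX} passes to a skew-adjoint operator with other boundary conditions. It controls that system by the moment method, transfers the controls back, and iterates over infinitely many time intervals. The spectrum of the auxiliary operator depends on the arithmetic of $(k,l)$, so three model lengths are treated separately before the general case is sketched. Neither the auxiliary operator nor this classification appears in the final estimates.

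\begin{question}\label{q}
Can these estimates be derived directly from \eqref{eq:kdv}, by one argument for all $L_0\in\mathcal N$?
\end{question}

\subsection{Statement of the results}
The following theorem is \cite[Theorem 1.4]{NX}, with the corrections explained in Remark~\ref{rem:compare}. Our proof of it answers Problem~\ref{q}. Put
\[
\eps:=L-L_0,\qquad w(t):=\min\{t,\,t^{2N_0-1}\}.
\]
Thus $w(t)=t$ whenever $t\ge1$ or $N_0=1$.

\begin{thm}\label{thm:main}
Let $L_0\in\mathcal N$, $\delta=\frac{\pi^2}{3L_0^2}$, $I=[L_0-\delta,L_0+\delta]$, and let $t_0>0$ be arbitrary. For $L\in I\setminus\{L_0\}$, the spaces defined in \eqref{eq:HM} are invariant under \eqref{eq:kdv}, and
\[
L^2(0,L)=H_\A(L)\oplus M_\A(L),\qquad \dim M_\A(L)=N_0.
\]
There are effectively computable positive constants $K_0,m_0,M_0,C_u,R_0$, depending only on $L_0$, and $C_0$, depending only on $L_0$ and $t_0$, with the following properties.
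\begin{enumerate}
\item If $y^0\in H_\A(L)$, then
\begin{align}
E(y(t))&\le e^{-C_0t}E(y^0),&&t\ge t_0,\label{eq:H1}\\
E(y^0)&\le K_0e^{K_0/\sqrt t}\int_0^t|g(\tau)|^2d\tau,&&t>0.\label{eq:H2}
\end{align}
\item If $y^0\in M_\A(L)$, then for all $t>0$,
\begin{align}
E(y(t))&\le e^{-m_0\eps^2w(t)}E(y^0),\label{eq:M1}\\
E(y^0)&\le\frac{K_0}{\min\{1,\eps^2w(t)\}}\int_0^t|g(\tau)|^2d\tau,\label{eq:M2}\\
E(y(t))&\ge e^{-M_0\eps^2t}E(y^0).\label{eq:M3}
\end{align}
\item If $y^0\in L^2(0,L)$, then for all $t>0$,
\begin{equation}\label{eq:all}
E(y(t))\le C_ue^{-R_0\eps^2t}E(y^0).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
The interval $I$, the two spaces, and the estimates \eqref{eq:H2} and \eqref{eq:all} are those of \cite{NX}. Estimate \eqref{eq:M3} is stated there for some $y^0\in M_\A(L)$, and we prove it for all of them.

The remaining three estimates are printed in \cite{NX} for all $t>0$, with $t$ in place of $w(t)$ and with the constant $K_0/(\eps^2t)$ in \eqref{eq:M2}. In that form they are false. Proposition~\ref{prop:sharp} shows that:
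\begin{itemize}
\item \eqref{eq:H1} fails as $t\to0$ on every subspace of finite codimension;
\item the printed forms of \eqref{eq:M1} and \eqref{eq:M2} fail as $t\to0$ when $N_0\ge2$;
\item the printed form of \eqref{eq:M2} fails as $t\to\infty$.
\end{itemize}
Nothing else is lost. For any $t_0>0$, Theorem~\ref{thm:main} gives the printed decay estimates for all $t\ge t_0$, and the printed form of \eqref{eq:M2} for $t_0\le t\le\eps^{-2}$, with constants depending on $L_0$ and $t_0$. When $N_0=1$, item 2 needs no lower bound on $t$. The constant in \eqref{eq:M2} has the optimal order in both $t$ and $\eps$.

We do not treat the separate results of \cite{NX} on nonlinear invariant manifolds and on the construction of controls.
\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:strategy} outlines the proof and Section~\ref{sec:prelim} lists the known facts it uses. Section~\ref{sec:spec} contains the spectral analysis, Section~\ref{sec:obs} the observability inequality, and Section~\ref{sec:sharp} the proof of Theorem~\ref{thm:main}. No result of \cite{NX} is used.

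\subsection*{Notations}
Functions are complex valued. The letters $c,C$ denote positive constants that depend only on $L_0$ and may change from line to line. The Laplace transform is $\hat u(s)=\int_0^\infty e^{-st}u(t)\,dt$. For functions with values in $L^2(0,L)$, we also write $|\cdot|$ for the norm. The stationary operator is
\[
\A f:=-f'''-f',\qquad D(\A):=\{f\in H^3(0,L):f(0)=f(L)=f'(L)=0\}.
\]

\section{Strategy of the proof}\label{sec:strategy}
\begin{enumerate}
\item \textbf{Stage 1: the slow eigenvalues.} The eigenvalues of $\A$ are the zeros of an entire function $\Delta$ of order $1/3$. Exactly $N_0$ of them approach the imaginary axis as $L\to L_0$, and their distance to it has order $\eps^2$.
\item \textbf{Stage 2: observability.} The function $Q=\Delta\hat g$ is entire. Laplace inversion bounds $g$ on $(T,\infty)$ by a norm of $Q$. Conversely, since $1/3<1/2$, this norm is controlled by the values of $Q$ on any ray $[\lambda,\infty)$. On that ray, the part of $g$ after time $T$ enters $\hat g$ with a factor $e^{-\lambda T}$. For $\lambda$ a large multiple of $T^{-3/2}$ this part can be absorbed. So $g|_{(0,T)}$ controls $\int_0^\infty|g|^2$, which is the initial energy.
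\item \textbf{Stage 3: decay.} The energy identity converts observability into decay.
\end{enumerate}

\section{Preliminary}\label{sec:prelim}
\subsection*{The energy identity}
The operator $\A$ generates a strongly continuous semigroup of contractions on $L^2(0,L)$ \cite[Proposition 3.1]{Rosier}. Integration by parts gives
\begin{equation}\label{eq:diss}
2\Re\langle\A f,f\rangle=-|f'(0)|^2,\qquad f\in D(\A).
\end{equation}
Hence, for $y^0\in D(\A)$,
\begin{equation}\label{eq:energy}
E(y^0)-E(y(t))=\int_0^t|g(\tau)|^2d\tau,
\end{equation}
and
\begin{equation}\label{eq:laplace}
\hat y(s)=(s-\A)^{-1}y^0,\qquad \hat g(s)=\partial_x\hat y(s)\big|_{x=0},\qquad \Re s>0.
\end{equation}
By density, $g\in L^2(0,\infty)$ is defined for every $y^0\in L^2(0,L)$, and \eqref{eq:energy} and \eqref{eq:laplace} remain true.

\subsection*{The Phragm\'en--Lindel\"of principle}
We use the following case of \cite[\S5.61]{Titchmarsh}. Let $h$ be entire, with $|h(z)|\le Be^{B|z|}$ for some $B$. If $|h|\le\eta$ on the two rays $\arg z=\pm\pi/3$, then $|h|\le\eta$ in the sector $|\arg z|\le\pi/3$.

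\section{Spectral analysis of the stationary operator}\label{sec:spec}
In this section $L$ ranges over all of $I$, including $L_0$. Note that $L_0\ge2\pi$ and $\delta\le1/12$.

\subsection{The resolvent}
For $s\in\C$, let $\varphi_s$ solve
\[
\varphi'''+\varphi'=s\varphi,\qquad\varphi(0)=\varphi'(0)=0,\quad\varphi''(0)=1,
\]
and set $\Delta(s):=\varphi_s(L)$. Both are entire in $s$. If $\Delta(s)=0$, then $\varphi_s(L-\cdot)$ is an eigenfunction of $\A$ with eigenvalue $s$. Otherwise $s-\A$ is injective, and direct differentiation gives
\begin{equation}\label{eq:resolvent}
\big((s-\A)^{-1}f\big)(x)=\frac{\varphi_s(L-x)}{\Delta(s)}\int_0^L\varphi_s(\xi)f(\xi)\,d\xi-\int_x^L\varphi_s(\xi-x)f(\xi)\,d\xi.
\end{equation}

\begin{lem}\label{lem:growth}
Let $a:=L_0+1$. There is $R\ge2$ such that, for all $L\in I$,
\begin{align}
|\varphi_s(x)|+|\varphi_s'(x)|&\le Ce^{a|s|^{1/3}},&&s\in\C,\ 0\le x\le L,\label{eq:upper}\\
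|\Delta(s)|&\ge1,&&|s|\ge R,\ |\arg s|\le3\pi/4.\label{eq:lower}
\end{align}
\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:phi}
\varphi_s(x)=\frac1{2\pi\ii}\oint_{|\mu|=2+|s|^{1/3}}\frac{e^{\mu x}}{\mu^3+\mu-s}\,d\mu.
\end{equation}
The denominator has modulus at least $6$ on this circle, which gives \eqref{eq:upper}.

For large $|s|$, \eqref{eq:phi} gives $\Delta(s)=\sum e^{\mu L}/(3\mu^2+1)$, summed over the roots of $\mu^3+\mu=s$. Write $s=z^3$ with $|\arg z|\le\pi/4$. Up to $O(1/|z|)$, the roots are $z$ and $ze^{\pm2\pi\ii/3}$. Since
\[
\Re z\ge|z|\cos\tfrac\pi4,\qquad\Re\big(ze^{\pm2\pi\ii/3}\big)\le|z|\cos\tfrac{5\pi}{12},
\]
the first root dominates. So $|\Delta(s)|\ge c|z|^{-2}e^{L|z|/\sqrt2}\ge1$ for large $|z|$.
\end{proof}

\subsection{Eigenvalues close to a critical length}
\begin{prop}\label{prop:zeros}
There are continuous functions $\zeta_j:I\to\{|s|\le1\}$, $j=(k,l)\in\mathcal J$, with the following properties.
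\begin{enumerate}
\item For each $L\in I$, the $\zeta_j(L)$ are distinct simple zeros of $\Delta$, and $\zeta_{(l,k)}=\overline{\zeta_{(k,l)}}$.
\item If $L\in I$, $\Re s\ge0$ and $\Delta(s)=0$, then $L=L_0$ and $s$ is one of the $\zeta_j(L_0)$.
\item $c\,\eps^2\le-\Re\zeta_j(L)\le C\eps^2$ for all $L\in I$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: Construction.} Put $s(\theta):=\frac{2\ii}{3\sqrt3}\sin3\theta$. The roots of $\mu^3+\mu=s(\theta)$ are $\mu_n=\frac{2\ii}{\sqrt3}\sin(\theta+\frac{2\pi n}3)$, $n=-1,0,1$. They satisfy $L(\mu_0-\mu_{-1})=\ii p$ and $L(\mu_1-\mu_0)=\ii q$, where
\[
p:=2L\sin(\tfrac\pi6+\theta),\qquad q:=2L\sin(\tfrac\pi6-\theta),\qquad pq(p+q)=2L^3\cos3\theta.
\]
When $\cos3\theta\ne0$, taking residues in \eqref{eq:phi} gives
\begin{equation}\label{eq:Phi}
\Delta(s(\theta))=-\frac{L^2e^{L\mu_0}}{pq(p+q)}\,\Phi(\theta),\qquad\Phi:=p(e^{\ii q}-1)+q(e^{-\ii p}-1).
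\end{equation}

Fix $j=(k,l)\in\mathcal J$. Define $\theta_0\in(-\frac\pi2,\frac\pi2)$ by
\[
\cos\theta_0=\frac{\pi(k+l)}{L_0},\qquad\sin\theta_0=\frac{\pi(k-l)}{\sqrt3L_0}.
\]
At $(\theta_0,L_0)$, the values of $p$ and $q$ are $p_0=2\pi k$ and $q_0=2\pi l$. Let $\alpha:=p-p_0$, $\beta:=q-q_0$ and $\rho(z):=e^z-1-z$. Since
\[
p\beta-q\alpha=qp_0-pq_0=-2\sqrt3LL_0\sin(\theta-\theta_0),
\]
we have the exact identity
\begin{equation}\label{eq:split}
\Phi(\theta)=-2\sqrt3\,\ii LL_0\sin(\theta-\theta_0)+\big[p\,\rho(\ii\beta)+q\,\rho(-\ii\alpha)\big].
\end{equation}

Let $U$ be the disc $|\theta-\theta_0|\le1/(8L_0)$, whose radius is less than $1/50$. In this paragraph we allow any complex $L$ with $|L-L_0|\le1/10$. On $U$,
\[
|\alpha|,\,|\beta|\le\big(2|L-L_0|+2L_0|\theta-\theta_0|\big)\cosh\tfrac1{50}<\tfrac12.
\]
So $|p|+|q|\le p_0+q_0+1\le2L_0+1$. As $|\rho(z)|<1/6$ for $|z|\le1/2$, the bracket in \eqref{eq:split} has modulus at most $(2L_0+1)/6<0.37L_0$. On $\partial U$, the first term has modulus at least $2\sqrt3|L|\cdot0.99/8>0.4L_0$. By Rouch\'e's theorem, $\Phi$ has exactly one zero $\theta(L)$ in $U$, and it is simple. It is therefore holomorphic in $L$, and $\theta(L_0)=\theta_0$. Set $\zeta_j(L):=s(\theta(L))$, so that $|\zeta_j|\le1$.

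Now let $L\in I$. On $U$ we have $\Re p,\Re q>0$. Hence $\cos3\theta\ne0$ and $s'(\theta)\ne0$, and \eqref{eq:Phi} shows that $\zeta_j$ is a simple zero of $\Delta$. It also follows that $\Im\mu_{-1}<\Im\mu_0<\Im\mu_1$. So $\zeta_j$ determines the ordered roots, hence $(p,q)$, hence $(k,l)$. Thus the $\zeta_j$ are distinct. Finally, exchanging $k$ and $l$ changes the sign of $\theta_0$, while $\Phi(-\bar\theta)=\overline{\Phi(\theta)}$ and $s(-\bar\theta)=\overline{s(\theta)}$. This proves item 1.

\medskip
\noindent\textbf{Step 2: Zeros with $\Re s\ge0$.} Item 2 is Rosier's characterization of $\mathcal N$, and we include a proof. Applying \eqref{eq:diss} to the eigenfunction $\varphi_s(L-\cdot)$ gives $\varphi_s'(L)=0$. By uniqueness for the Cauchy problem, $\varphi_s(\cdot+L)=b\varphi_s$ with $b=\varphi_s''(L)$. The functions $\varphi_s,\varphi_s',\varphi_s''$ span the solutions of $v'''+v'=sv$, so every solution satisfies $v(\cdot+L)=bv$.

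This excludes $v=xe^{\mu x}$. So the three roots of $\mu^3+\mu=s$ are simple, and $e^{\mu L}=b$ for each of them. In a suitable order, their consecutive differences are $2\pi\ii k/L$ and $2\pi\ii l/L$, with $k,l\in\N^*$. By Vi\`ete's formulas, the squares of the three differences add up to $-6$. This says that $L^2=\frac{4\pi^2}3(k^2+kl+l^2)$. Since $|L^2-L_0^2|\le3L_0\delta<4\pi^2/3$, we get $L=L_0$ and $(k,l)\in\mathcal J$. The roots have sum zero, so their differences determine them, and $s=\zeta_{(k,l)}(L_0)$.

\medskip
\noindent\textbf{Step 3: The real parts.} Take $\theta=\theta(L)$ in \eqref{eq:split}. Since $\alpha,\beta=O(\eps)$, we get $\theta(L)-\theta_0=O(\eps^2)$. Hence $\alpha=p_0\eps/L_0+O(\eps^2)$ and $\beta=q_0\eps/L_0+O(\eps^2)$. Inserting this in \eqref{eq:split},
\[
2\sqrt3\,\ii L_0^2\big(\theta(L)-\theta_0\big)=-\frac{p_0q_0(p_0+q_0)}{2L_0^2}\,\eps^2+O(\eps^3)=-L_0\cos(3\theta_0)\,\eps^2+O(\eps^3).
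\]
Therefore\footnote{The coefficient agrees with the one computed in \cite[\S4.2.2]{NX}, except that its sign is always negative.}
\[
\zeta_j(L)=s(\theta_0)-\frac{\cos^23\theta_0}{3L_0}\,\eps^2+O(\eps^3),\qquad s(\theta_0)\in\ii\R.
\]
By this expansion and item 2, $-\Re\zeta_j/\eps^2$ extends to a positive continuous function on $I$. This proves item 3.
\end{proof}

Let $\widetilde\Delta(s):=\Delta(s)/\prod_{j\in\mathcal J}(s-\zeta_j)$, which is entire.

\begin{lem}\label{lem:gap}
There is $\gamma\in(0,1/4]$, depending only on $L_0$, such that for all $L\in I$ and all $s$ in
\[
\Omega:=\{s\in\C:\Re s\ge-\gamma(1+|\Im s|)\},
\]
we have $|\widetilde\Delta(s)|\ge c$ if $|s|\le R$, and $|\Delta(s)|\ge1$ if $|s|\ge R$.
\end{lem}
\begin{proof}
Cauchy's formula on $|s|=R+1$ shows that $\widetilde\Delta$ is continuous in $(s,L)$ on $\{|s|\le R\}\times I$, with $|\widetilde\Delta|+|\partial_s\widetilde\Delta|\le C$. By Proposition~\ref{prop:zeros}, it does not vanish on the compact subset where $\Re s\ge0$. So $|\widetilde\Delta|$ has a positive minimum there, and the first bound follows for small $\gamma$. The second is \eqref{eq:lower}, since points of $\Omega$ with $|s|\ge2$ satisfy $|\arg s|\le3\pi/4$.
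\end{proof}

\subsection{State space decomposition}
Let $F_j(x):=\varphi_{\zeta_j}(L-x)$, so that $\A F_j=\zeta_jF_j$. Define
\begin{equation}\label{eq:HM}
\begin{aligned}
M_\A(L)&:=\operatorname{Span}\{F_j:j\in\mathcal J\},\\
H_\A(L)&:=\Big\{f\in L^2(0,L):\int_0^Lf(x)F_j(L-x)\,dx=0\text{ for all }j\in\mathcal J\Big\}.
\end{aligned}
\end{equation}
The family $\{F_j\}$ is stable under complex conjugation, so both spaces are complexifications of real spaces. They are the spaces of \cite{NX}, where the $\zeta_j$ are constructed for $L$ near $L_0$.

By \eqref{eq:resolvent}, the residue of the resolvent at $\zeta_j$ is the operator
\[
P_jf=\frac{F_j}{\Delta'(\zeta_j)}\int_0^Lf(x)F_j(L-x)\,dx.
\]
It commutes with the semigroup. Since $(s-\A)^{-1}F_i=F_i/(s-\zeta_i)$, we have $P_jF_i=\delta_{ij}F_i$. Hence the $F_j$ are independent, and $\sum_jP_j$ is a projection onto $M_\A(L)$ with kernel $H_\A(L)$. This gives the invariant decomposition of Theorem~\ref{thm:main}.

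\section{Part I: Observability by the Phragm\'en--Lindel\"of principle}\label{sec:obs}
From now on $L\in I\setminus\{L_0\}$. We treat two cases together:
\begin{equation}\label{eq:cases}
\begin{array}{lll}
\text{(H)}&y^0\in H_\A(L),&\omega:=\gamma;\\[1mm]
\text{(G)}&y^0\in L^2(0,L),&\omega:=\min\{\gamma,\ \min_j(-\Re\zeta_j)\}\ge c\,\eps^2.
\end{array}
\end{equation}
Let $u$ stand for either $y$ or $g$. By \eqref{eq:laplace}, \eqref{eq:resolvent} and \eqref{eq:upper}, the function $Q_u:=\Delta\hat u$ extends to an entire function, and
\[
[u]:=\sup_{s\in\C}e^{-2a|s|^{1/3}}|Q_u(s)|<\infty.
\]
In case (H), \eqref{eq:resolvent} also shows that $Q_u(\zeta_j)=0$ for all $j$.

\subsection{From the numerator to the solution}
\begin{lem}\label{lem:inversion}
For almost every $t>0$, we have $|u(t)|\le C[u]\,e^{C/\sqrt t}e^{-\omega t}$.
\end{lem}
\begin{proof}
The function $|\Delta'(\zeta_j)|$ is continuous and positive on $I$. So $r_j:=Q_u(\zeta_j)/\Delta'(\zeta_j)$ satisfies $|r_j|\le C[u]$, and $r_j=0$ in case (H). It therefore suffices to prove the bound, with $\omega=\gamma$, for
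\[
v(t):=u(t)-\sum_jr_je^{\zeta_jt}.
\]
Its transform $\hat v=Q_u/\Delta-\sum_jr_j/(s-\zeta_j)$ has no pole at the $\zeta_j$, so $\widetilde\Delta\hat v$ is entire. On $|s|=R$ we have $|s-\zeta_j|\ge1$, hence $|\widetilde\Delta\hat v|\le C[u]$. The maximum principle extends this bound to $|s|\le R$. By Lemma~\ref{lem:gap}, $\hat v$ is holomorphic near $\Omega$, and
\[
|\hat v(s)|\le C[u]e^{2a|s|^{1/3}},\qquad s\in\Omega.
\]

Extend $v$ by zero to $t<0$. For $0<\nu\le1$, consider the heat kernel
\[
G_\nu(t):=\frac{e^{-t^2/(4\nu)}}{\sqrt{4\pi\nu}}=\frac1{2\pi\ii}\int_{\Re s=1}e^{st+\nu s^2}ds.
\]
By Fubini's theorem,
\[
(G_\nu*v)(t)=\frac1{2\pi\ii}\int_{\Re s=1}e^{st+\nu s^2}\hat v(s)\,ds.
\]
Between this line and $\partial\Omega$ we have $\Re(s^2)\le C-|\Im s|^2/2$, so the contour can be moved to $\partial\Omega$. This gives, for $t>0$,
\[
|(G_\nu*v)(t)|\le C[u]e^{-\gamma t}\int_\R e^{-\gamma t|\xi|+C|\xi|^{1/3}}d\xi\le C[u]\,e^{C/\sqrt t}e^{-\gamma t}.
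\]
The last step uses Young's inequality $C|\xi|^{1/3}\le\gamma t|\xi|/2+C'/\sqrt t$ and the bound $1/t\le2e^{1/\sqrt t}$. Since $v\in L^2+L^\infty$, we have $G_\nu*v\to v$ in $L^2_{\rm loc}$ as $\nu\to0$, and the lemma follows.
\end{proof}

Taking $u=y$ shows that $E(y(t))\to0$ as $t\to\infty$. By \eqref{eq:energy},
\begin{equation}\label{eq:infinite}
E(y^0)=\int_0^\infty|g(t)|^2dt.
\end{equation}

\subsection{From a ray to the plane}
\begin{lem}\label{lem:ray}
Let $Q:\C\to\C$ be entire, with $|Q(s)|\le Be^{B|s|^{1/3}}$ for some $B$. Suppose that $|Q(\sigma)|\le\eta e^{a\sigma^{1/3}}$ for all real $\sigma\ge\lambda$, where $\lambda>0$. Then
\[
|Q(s)|\le\eta\,e^{3a\lambda^{1/3}}e^{2a|s|^{1/3}},\qquad s\in\C.
\]
\end{lem}
\begin{proof}
Let $h(z):=Q(\lambda-z^3)e^{-2az}$. On the rays $\arg z=\pm\pi/3$ we have $\lambda-z^3=\lambda+|z|^3$ and $2\Re z=|z|$, so $|h|\le\eta e^{a\lambda^{1/3}}$. By the Phragm\'en--Lindel\"of principle, this bound holds for $|\arg z|\le\pi/3$. Every $s\in\C$ equals $\lambda-z^3$ for some $z$ in this sector, and then $|z|\le\lambda^{1/3}+|s|^{1/3}$.
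\end{proof}

\subsection{Quantitative observability}
\begin{prop}\label{prop:obs}
In both cases \eqref{eq:cases}, for every $T>0$,
\begin{equation}\label{eq:obs}
E(y^0)\le\frac C\omega\,e^{C/\sqrt T}\int_0^T|g(t)|^2dt.
\end{equation}
\end{prop}
\begin{proof}
We may assume $T\le1$. Let $\sigma\ge\lambda\ge1$. Split the Laplace integral at $T$ and apply Lemma~\ref{lem:inversion} on $(T,\infty)$:
\[
|\hat g(\sigma)|\le\|g\|_{L^2(0,T)}+Ce^{C/\sqrt T-\lambda T}[g].
\]
Since $|\Delta(\sigma)|\le Ce^{a\sigma^{1/3}}$, Lemma~\ref{lem:ray} applies to $Q_g=\Delta\hat g$. It gives, for some $C_1=C_1(L_0)\ge1$,
\[
[g]\le C_1e^{3a\lambda^{1/3}}\Big(\|g\|_{L^2(0,T)}+e^{C_1/\sqrt T-\lambda T}[g]\Big).
\]
Choose $\lambda=\kappa^3T^{-3/2}$, where $\kappa\ge1$ satisfies $\kappa^3\ge3a\kappa+C_1+\ln(2C_1)$. The coefficient of $[g]$ on the right is then at most $1/2$. As $[g]$ is finite,
\[
[g]\le2C_1e^{3a\kappa/\sqrt T}\|g\|_{L^2(0,T)}.
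\]
Finally, \eqref{eq:infinite} and Lemma~\ref{lem:inversion} give
\[
E(y^0)\le\|g\|_{L^2(0,T)}^2+\frac C\omega e^{C/\sqrt T}[g]^2.
\]
Since $\omega\le1$, \eqref{eq:obs} follows.
\end{proof}

\section{Part II: Sharp stability analysis}\label{sec:sharp}
\subsection{Short times in $M_\A(L)$}
For $y^0\in M_\A(L)$, the trace $g$ is a linear combination of the $e^{\zeta_jt}$. We need an elementary inequality of Tur\'an type for such sums.

\begin{lem}\label{lem:taylor}
Let $y^0\in M_\A(L)$ and $J:=\max_{0\le n<N_0}|g^{(n)}(0)|$. Then, for $0<t\le1$,
\[
|g(t)|+|g^{(N_0)}(t)|\le CJ,\qquad\int_0^t|g(\tau)|^2d\tau\ge c\,t^{2N_0-1}J^2.
\]
\end{lem}
\begin{proof}
The first bound holds because $g$ solves the equation $\prod_j(\frac d{dt}-\zeta_j)g=0$, with $|\zeta_j|\le1$. Let $P$ be the Taylor polynomial of $g$ at $0$ of degree $N_0-1$. Then $|g(\tau)-P(\tau)|\le CJ\tau^{N_0}$ on $[0,1]$. By scaling and the equivalence of norms on polynomials of degree less than $N_0$, we have $\|P\|_{L^2(0,t)}\ge c\,t^{N_0-1/2}J$. Therefore
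\[
\|g\|_{L^2(0,t)}\ge(c-Ct)\,t^{N_0-1/2}J.
\]
This proves the second bound for $t\le c/(2C)$. It extends to $t\le1$ because the integral increases with $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\noindent\textbf{Items 1 and 3.} Estimate \eqref{eq:H2} is \eqref{eq:obs} in case (H). In both cases, \eqref{eq:energy} and \eqref{eq:obs} give
\[
E(y(T))\le(1-c_T\omega)E(y^0),\qquad c_T:=C^{-1}e^{-C/\sqrt T}.
\]
Since $H_\A(L)$ is invariant and the energy does not increase, iteration yields
\begin{equation}\label{eq:iterate}
E(y(t))\le e^{-c_T\omega\lfloor t/T\rfloor}E(y^0).
\end{equation}
In case (H), take $T=t_0$ and use $\lfloor x\rfloor\ge x/2$ for $x\ge1$. This gives \eqref{eq:H1}. In case (G), take $T=1$ and use $\lfloor t\rfloor\ge t-1$. This gives \eqref{eq:all}.

\medskip
\noindent\textbf{Item 2.} Let $y^0\in M_\A(L)$. For $t\ge1$, \eqref{eq:M1} follows from \eqref{eq:iterate} in case (G) with $T=1$. For $t\le1$, Lemma~\ref{lem:taylor} and \eqref{eq:obs} give
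\[
E(y^0)-E(y(t))\ge c\,t^{2N_0-1}\int_0^1|g(\tau)|^2d\tau\ge c\,\eps^2t^{2N_0-1}E(y^0),
\]
which again implies \eqref{eq:M1}. Estimate \eqref{eq:M2} follows from \eqref{eq:M1}, \eqref{eq:energy}, and the inequality $1-e^{-m_0x}\ge(1-e^{-m_0})\min\{1,x\}$ for $x\ge0$.

For the lower bound, let $(e_n)$ be an orthonormal basis of $M_\A(L)$. By \eqref{eq:diss} and Proposition~\ref{prop:zeros},
\[
\sum_n|e_n'(0)|^2=-2\Re\operatorname{tr}\big(\A|_{M_\A(L)}\big)=-2\sum_j\Re\zeta_j\le M_0\eps^2.
\]
Expanding $y(t)$ in this basis and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:flux}
-\frac d{dt}E(y(t))=|g(t)|^2\le M_0\eps^2E(y(t)).
\end{equation}
This proves \eqref{eq:M3}.

\medskip
\noindent\textbf{Computability.} Compactness was used only to bound the following positive continuous functions:
\[
-\Re\zeta_j/\eps^2\ \text{ and }\ |\Delta'(\zeta_j)|\ \text{ on }I,\qquad|\widetilde\Delta|\ \text{ on }\{|s|\le R,\ \Re s\ge0\}\times I.
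\]
They can be evaluated to any precision from \eqref{eq:phi}, Cauchy's formula, and
\[
\theta(L)=\frac1{2\pi\ii}\oint_{\partial U}\theta\,\frac{\Phi'(\theta)}{\Phi(\theta)}\,d\theta.
\]
Each $\zeta_j$ is holomorphic and bounded by $1$ on the complex disc $|L-L_0|<1/10$, while $\delta\le1/12$. So Cauchy's inequalities give explicit Lipschitz constants for these functions. Refine a finite grid until the smallest computed value exceeds twice the error bound. This procedure stops because the functions are positive, and it yields certified upper and lower bounds. All other constants follow from these bounds and from $L_0$ by the explicit estimates above.\hfill$\square$

\subsection{Optimality of the dependence on time}
The last proposition justifies the corrections listed in Remark~\ref{rem:compare}.

\begin{prop}\label{prop:sharp}
Let $L\in I\setminus\{L_0\}$.
\begin{enumerate}
\item Every subspace of finite codimension in $L^2(0,L)$ contains some $y^0\ne0$ such that $E(y(t))=E(y^0)+o(t)$ as $t\to0$. So \eqref{eq:H1} cannot hold on it for all $t>0$ with any $C_0>0$.
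\item There is a real $y^0\in M_\A(L)\setminus\{0\}$ such that, for all $t>0$,
\[
E(y^0)-E(y(t))=\int_0^t|g(\tau)|^2d\tau\le C\min\{1,\eps^2w(t)\}E(y^0).
\]
So the constant in \eqref{eq:M2} has the optimal order, and $w(t)$ cannot be replaced by $t$ in \eqref{eq:M1} when $N_0\ge2$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Such a subspace contains a nonzero $y^0\in C_c^\infty(0,L)\subset D(\A)$. By \eqref{eq:diss}, the derivative of the energy vanishes at $t=0$. The same argument applies to real subspaces.

2. The real elements of $M_\A(L)$ form a space of real dimension $N_0$. Choose $y^0\ne0$ in it with $g^{(n)}(0)=0$ for $0\le n\le N_0-2$. By Lemma~\ref{lem:taylor} and \eqref{eq:flux},
\[
|g(\tau)|\le CJ\tau^{N_0-1}\ \text{ on }[0,1],\qquad J^2\le C\int_0^1|g(\tau)|^2d\tau\le C\eps^2E(y^0).
\]
Hence $\int_0^t|g|^2\le C\eps^2w(t)E(y^0)$ for $t\le1$. For $t\ge1$, this bound follows directly from \eqref{eq:flux}. The bound $\int_0^t|g|^2\le E(y^0)$ follows from \eqref{eq:energy}.
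\end{proof}

\begin{thebibliography}{CKN24}
\bibitem[CKN24]{CKN} J.-M. Coron, A. Koenig and H.-M. Nguyen, On the small-time local controllability of a KdV system for critical lengths, \emph{J. Eur. Math. Soc.} 26 (2024), 1193--1253.

\bibitem[DE19]{DE} J. Dard\'e and S. Ervedoza, On the cost of observability in small times for the one-dimensional heat equation, \emph{Anal. PDE} 12 (2019), 1455--1488.

\bibitem[KL26]{KL} K. Koike and V. Laheurte, Uniform null-controllability times for the Coron--Guerrero problems are $2$ and $2+2\sqrt2$, arXiv:2609.35355.

\bibitem[KX21]{KX} J. Krieger and S. Xiang, Cost for a controlled linear KdV equation, \emph{ESAIM Control Optim. Calc. Var.} 27 (2021); arXiv:1911.03661.

\bibitem[LR95]{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem[Loy26]{Loyola} C. Loyola, Optimal time and cost of uniform null controllability for a linear Korteweg--de Vries equation with a Neumann control, arXiv:2612.44050.

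\bibitem[NX26]{NX} J. Niu and S. Xiang, Stability of a Korteweg--de Vries equation close to critical lengths, arXiv:2603.27605.

\bibitem[Ros97]{Rosier} L. Rosier, Exact boundary controllability for the Korteweg--de Vries equation on a bounded domain, \emph{ESAIM Control Optim. Calc. Var.} 2 (1997), 33--55.

\bibitem[Sch43]{Schwartz} L. Schwartz, \emph{\'Etude des sommes d'exponentielles r\'eelles}, Hermann, Paris, 1943.

\bibitem[Tit39]{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.
\end{thebibliography}

\end{document}
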